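\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Optimal energy growth for linear wave equations with time-dependent propagation speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study wave equations whose propagation speed depends on time, lies between two positive constants, and satisfies a stabilization condition together with monotone bounds on its first $m$ derivatives. We determine the largest possible growth of the energy, up to constants in the exponent. The result holds at every time, for every $m$, for every non-negative self-adjoint operator, and for arbitrary continuous rates in both standard types of stabilization. It yields a necessary and sufficient condition for generalized energy conservation (GEC), and it shows that Hirosawa's threshold is optimal for every $m\geq2$.

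For the wave equation in the whole space, the same result holds in Gevrey classes and, more generally, in inverse-closed non-quasi-analytic classes. Whenever GEC fails, a single admissible coefficient admits a solution with unbounded energy.

\vspace{2ex}
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35L90, 35L05, 35B40, 34E20.
\end{abstract}

\section{Introduction}

This paper is about the long-time behavior of the wave equation
\begin{equation}
u_{tt}(t,x)-c(t)\Delta u(t,x)=0,\qquad t\geq t_0,\quad x\in\re^d,
\label{wave}
\end{equation}
and of its abstract version
\begin{equation}
u''(t)+c(t)Au(t)=0,
\label{main}
\end{equation}
where $A$ is a non-negative self-adjoint operator, with spectrum $\sigma(A)$, in a real Hilbert space $\mathcal H\neq\{0\}$. Solutions are continuous with values in $D(A^{1/2})$ and of class $C^1$ with values in $\mathcal H$. The coefficient always satisfies
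\begin{equation}
0<\Lambda_1\leq c(t)\leq\Lambda_2\qquad\forall t\geq t_0.
\label{hyp}
\end{equation}

\paragraph{\textmd{\textit{Generalized energy conservation}}}

We measure solutions through the energy
\[
\E_u(t):=\|u'(t)\|^2+\|A^{1/2}u(t)\|^2.
\]
One speaks of \emph{generalized energy conservation} (GEC) when $\E_u(t)/\E_u(t_0)$ stays between two positive constants, independent of $t$ and of the nonzero solution $u$. Oscillations of $c$ can destroy this property through parametric resonance. They are usually limited by bounds on the derivatives of $c$, and by a stabilization condition of one of the two types
\begin{equation}
\int_t^{+\infty}|c(\tau)-c_\infty|\,d\tau\leq S(t),
\qquad\qquad
\int_{t_0}^t|c(\tau)-c_\infty|\,d\tau\leq S(t).
\label{twotypes}
\end{equation}
We call them the \emph{tail} and the \emph{head} condition, respectively. The problem is to find how fast the energy can grow under such restrictions.

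\paragraph{\textmd{\textit{Previous literature}}}

In the model case $|c^{(k)}(t)|\leq C_kt^{-k\beta}$ for $1\leq k\leq m$, and $S(t)$ is a multiple of $t^\alpha$, with the tail condition if $\alpha<0$ and the head condition if $0\leq\alpha\leq1$. Let us set
\begin{equation}
\beta_m:=\alpha+\frac{1-\alpha}{m}.
\label{betam}
\end{equation}
For $m\geq2$, GEC holds when $\beta\geq\beta_m$, apart from the point $\alpha=0$, $\beta=1/m$. This is due to M.~Reissig and J.~Smith~\cite{RS} for $\alpha=1$, to F.~Hirosawa~\cite{H07} for $0\leq\alpha<1$, and to M.~R.~Ebert, L.~Fitriana and F.~Hirosawa~\cite{EFH} for $\alpha<0$. Sufficient conditions with more general rates are given in~\cite{HW,EFH,H21}, and for Gevrey coefficients in~\cite{H10}. The counterexamples in this line of work cover $\beta<\alpha$, and those of F.~Colombini~\cite{C} cover $\beta\leq(1-\alpha)/m$ with $0<\alpha<1$. We refer to~\cite{GG} for an account of the resulting gap.

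The closest work to ours is that of M.~Ghisi and M.~Gobbino~\cite{GG}. They assume the tail condition, and that $|c'|\leq\gamma$ and $|c''|\leq\gamma^2$ with $\gamma$ monotone. In~\cite[Theorem~2.4]{GG} they prove that
\begin{equation}
\frac{\E_u(t)}{\E_u(t_0)}\leq C\exp\left(CM(t)^{1/2}\right),
\qquad
M(t):=\max_{s\in[t_0,t]}S(s)\int_{t_0}^s\gamma(\tau)^2\,d\tau.
\label{GGbound}
\end{equation}
In~\cite[Theorem~2.8]{GG} they show that this rate is attained along a sequence of times, provided that the first three derivatives of $\gamma$ are bounded by a multiple of $\gamma$ and that $\sigma(A)$ is rich enough. This closes the gap for $m=2$ and $\alpha\leq0$. They also show that (\ref{GGbound}) is not optimal for general $\gamma$. Higher orders and the head condition are mentioned there as expected extensions.

More recently the same authors~\cite{GG26}, building on quadratic forms of R.~Manfrin~\cite{M}, organized the energy estimates of any finite order into a variational framework, with a view to derivative loss on bounded time intervals. As far as we know, matching lower bounds in the whole range $\beta<\beta_m$ were not available for $m\geq3$, nor for $0<\alpha<1$, and no characterization of GEC for general rates was known, even for $m=2$.

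\paragraph{\textmd{\textit{Our contribution}}}

Let us assume that $|c^{(k)}|\leq\gamma^k$ for $1\leq k\leq m$, with $\gamma$ monotone. We set
\[
\Phi(t,\lambda):=\lambda\max_a\int_{t_0}^ta(s)\,ds,
\]
where $0\leq a\leq\min\{1,(\gamma/\lambda)^m\}$, and $a$ satisfies the chosen condition in (\ref{twotypes}) in place of $|c-c_\infty|$. Our main result, Theorem~\ref{thm:sharp}, is that
\[
1+\sup_{c,\,u}\ \log\frac{\E_u(t)}{\E_u(t_0)}
\ \asymp\
1+\sup_{\lambda^2\in\sigma(A)}\Phi(t,\lambda)
\qquad\forall t\geq t_0.
\]
Here $\asymp$ means that the ratio lies between two positive constants, and these depend only on $m$, $\Lambda_1$, $\Lambda_2$. Nothing is required of $\gamma$ and $S$ beyond continuity and monotonicity, and nothing is required of the spectrum. We point out four consequences and complements.
\begin{itemize}
\item In the setting of~\cite{GG}, we replace $M(t)$ by an explicit function $\Mh(t)\leq M(t)$ that is always optimal (Proposition~\ref{prop:explicit}). GEC is equivalent to the boundedness of $\Mh$, and it can hold while $M$ is unbounded.
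\item The threshold $\beta_m$ is optimal for every $m\geq2$ and every $\alpha\leq1$ (Corollary~\ref{cor:powers}).
\item Below the threshold, if $\alpha\neq0$, one solution grows at the maximal rate at \emph{all} large times (Theorem~\ref{thm:alltimes}).
\item For (\ref{wave}), the result extends to bounds on infinitely many derivatives. For instance, if $|c^{(k)}|\leq k!^\nu\gamma^k$ with $\nu>1$, and $S(t)=t^\alpha$ with $\alpha<1$, then GEC holds exactly when $\gamma(t)t^\alpha(\log t)^\nu$ is bounded (Corollary~\ref{cor:gevrey}).
\end{itemize}
As in~\cite{GG}, optimality is meant up to a multiplicative constant in the exponent.

\paragraph{\textmd{\textit{Overview of the technique}}}

The spectral theorem reduces (\ref{main}) to the equations
\begin{equation}
v''(t)+\lambda^2c(t)v(t)=0,
\qquad\text{with energy}\qquad
E(t):=v'(t)^2+\lambda^2v(t)^2.
\label{ode}
\end{equation}

For the upper bound we use energies built from approximate solutions of the Riccati equation. At a fixed order they play the same role as the energies in~\cite{T,M,GG26} and the diagonalization in~\cite{H07,HW}. We let the order vary with time, and we control the constants through Cauchy estimates on nested discs. Such an optimal truncation is a classical idea in averaging and WKB theory (see~\cite{N,AKKM}).

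For the lower bound we use the resonant solutions of F.~Colombini, E.~De~Giorgi and S.~Spagnolo~\cite{DGCS}, and the scheme of activation and iteration of~\cite{GG}. In~\cite{GG} the amplitude of the oscillations is a multiple of $\gamma^2$, which forces $\gamma$ to be regular. Here the amplitude is the maximizer $a$ above, which can be rough. We cut it into pieces, and we spend the mass of each piece on a smooth wave packet placed in an adjacent interval. The shift preserves the stabilization condition, and the loss in the exponent is bounded independently of $\gamma$, $S$, $\lambda$ and $t$.

\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:statements} contains the results and some examples. The upper bounds are proved in section~\ref{sec:above}, and the lower bounds in section~\ref{sec:below}. In section~\ref{sec:rates} we compute the rates.

\section{Statements}\label{sec:statements}

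\subsection{Notation and definitions}

\begin{defn}[Weights]
Let $1=\mu_1\leq\mu_2\leq\ldots\leq+\infty$, and let $W_0:=1$ and $W_k:=\mu_1\cdots\mu_k$. We call $W=\{W_k\}$ a \emph{weight} if there exists a constant $B$ such that
\begin{equation}
\frac{W_j^{1/j}}{j}\leq B\,\frac{W_k^{1/k}}{k}\qquad\text{whenever }1\leq j\leq k.
\label{rudin}
\end{equation}
The weight is \emph{non-quasi-analytic} if $\sum_k1/\mu_k<+\infty$. We set $h(0):=0$ and
\begin{equation}
h(x):=\min_{k\geq0}W_kx^k=\prod_{k\geq1}\min\{1,\mu_kx\}\qquad\forall x>0.
\label{h}
\end{equation}
\end{defn}

Condition (\ref{rudin}) is the usual one that makes a Denjoy--Carleman class stable under $c\mapsto1/c$ (see~\cite{R}). It gives $\mu_k\geq W_k^{1/k}\geq k/B$, so that the product in (\ref{h}) is locally finite. Hence $h$ is continuous, non-decreasing, and positive for $x>0$. Moreover $h(x)\leq x$, and $h(x)=1$ for $x\geq1$. There are two main examples.
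\begin{itemize}
\item The \emph{weight of order $m\geq1$} has $\mu_k=1$ for $k\leq m$ and $\mu_k=+\infty$ for $k>m$. It is non-quasi-analytic, and $h(x)=\min\{1,x^m\}$.
\item The \emph{Gevrey weight} $W_k=k!^\nu$, with $\nu\geq1$, is non-quasi-analytic when $\nu>1$. From $e^{y/2}/2\leq\max_ky^k/k!\leq e^y$ we obtain
\begin{equation}
\exp\left(-\nu x^{-1/\nu}\right)\leq h(x)\leq2^\nu\exp\left(-\frac\nu2x^{-1/\nu}\right).
\label{hgevrey}
\end{equation}
\end{itemize}

\begin{defn}[Admissible propagation speeds]\label{defn:PS}
Let $t_0\in\re$ and $0<\Lambda_1<\Lambda_2$. Let $W$ be a weight, and let $\gamma,S:[t_0,+\infty)\to[0,+\infty)$ be continuous, with $\gamma$ monotone. We consider two cases.
\begin{itemize}
\item In the \emph{tail case}, $S$ is non-increasing and tends to $0$, and $J(t):=[t,+\infty)$.
\item In the \emph{head case}, $S$ is non-decreasing, and $J(t):=[t_0,t]$.
\end{itemize}
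We write $c\in\PS(W,\gamma,S)$ if $c$ satisfies (\ref{hyp}), if for every $k\geq1$ with $W_k<+\infty$ it is of class $C^k$ and
\begin{equation}
|c^{(k)}(t)|\leq W_k\gamma(t)^k\qquad\forall t\geq t_0,
\label{der}
\end{equation}
and if there exists $c_\infty\in[\Lambda_1,\Lambda_2]$ such that
\begin{equation}
\int_{J(t)}|c(\tau)-c_\infty|\,d\tau\leq S(t)\qquad\forall t\geq t_0.
\label{stab}
\end{equation}
\end{defn}

The class of~\cite{GG} corresponds to the tail case with the weight of order $2$. The absence of stabilization corresponds to the head case with $S(t)=(\Lambda_2-\Lambda_1)(t-t_0)$.

\begin{defn}[Maximal growth and GEC]
We denote by $\G_A(t)$ the supremum of $\log(\E_u(t)/\E_u(t_0))$ over all $c\in\PS(W,\gamma,S)$ and all nonzero solutions $u$ to (\ref{main}). We say that \emph{GEC holds for $A$} if $|\log(\E_u(t)/\E_u(t_0))|$ is bounded uniformly with respect to these $c$ and $u$, and to $t\geq t_0$.
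\end{defn}

\begin{defn}[The rate function]
Given $\lambda>0$, a \emph{$\lambda$-amplitude} is a measurable function $a$ on $[t_0,+\infty)$ such that
\[
0\leq a(s)\leq w_\lambda(s):=h\left(\frac{\gamma(s)}{\lambda}\right)
\qquad\text{and}\qquad
\int_{J(s)}a(\tau)\,d\tau\leq S(s)\qquad\forall s\geq t_0.
\]
We set
\begin{gather*}
\Phi(t,\lambda):=\lambda\sup\left\{\int_{t_0}^ta(s)\,ds:\ a\text{ is a $\lambda$-amplitude}\right\},\\
\Phi_A(t):=\sup\left\{\Phi(t,\lambda):\lambda>0,\ \lambda^2\in\sigma(A)\right\},
\qquad
\Phi_*(t):=\sup_{\lambda>0}\Phi(t,\lambda),
\end{gather*}
with $\sup\emptyset:=0$. Thus $\Phi_A=\Phi_*$ for the wave equation (\ref{wave}).
\end{defn}

The function $\Phi$ is non-decreasing in $t$, and $\Phi(t,\lambda)\leq\int_{t_0}^t\gamma$ because $h(x)\leq x$. For the weight of order $m$ we also have
\begin{equation}
r^{1-m}\Phi(t,\lambda)\leq\Phi(t,r\lambda)\leq r\Phi(t,\lambda)\qquad\forall r\geq1.
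\label{dilation}
\end{equation}
Indeed, every $r\lambda$-amplitude is a $\lambda$-amplitude, and $r^{-m}$ times a $\lambda$-amplitude is an $r\lambda$-amplitude. The next formula links our upper and lower bounds.

\begin{lemma}[Duality]\label{lemma:dual}
The supremum in the definition of $\Phi(t,\lambda)$ is attained, and
\begin{equation}
\frac{\Phi(t,\lambda)}{\lambda}=\min\left\{\int_{t_0}^tw_\lambda,\ \min_{\tau\in[t_0,t]}\left(S(\tau)+\int_{[t_0,t]\setminus J(\tau)}w_\lambda\right)\right\}.
\label{dual}
\end{equation}
\end{lemma}

\begin{proof}
The inequality $\leq$ follows from the definition. In the head case, let $F(t)$ denote the right-hand side, and let $V(t):=\int_{t_0}^tw_\lambda$. Then
\[
F(s)=V(s)-\max_{\tau\in[t_0,s]}(V(\tau)-S(\tau))^+.
\]
Hence $F(t_0)=0$, $F\leq S$, and $V-F$ is non-decreasing. Also $F$ is non-decreasing, since each competitor at a time $s'>s$ is at least as large as some competitor at time $s$ (when $\tau>s$, we use $S(\tau)\geq S(s)$). Therefore $F$ is Lipschitz continuous, $0\leq F'\leq w_\lambda$ almost everywhere, and $a:=F'$ gives equality. In the tail case we apply the same construction on $[t_0,t]$ after the reflection $s\mapsto t_0+t-s$, and we set $a:=0$ after time $t$.
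\end{proof}

\subsection{Positive result -- Estimate of energy growth}

\begin{thm}[Estimates from above]\label{thm:above}
In the setting of Definition~\ref{defn:PS}, there exist positive constants $H_1$ and $K_1$, depending only on $\Lambda_1$, $\Lambda_2$, $W$, with the following property. For every $c\in\PS(W,\gamma,S)$ and $\lambda>0$, every nonzero solution to (\ref{ode}) satisfies
\begin{equation}
\left|\log\frac{E(t)}{E(t_0)}\right|\leq H_1\left(1+\Phi\left(t,\frac{\lambda}{K_1}\right)\right)\qquad\forall t\geq t_0.
\label{above}
\end{equation}
Consequently, $|\log(\E_u(t)/\E_u(t_0))|\leq H_1(1+\Phi_{A/K_1^2}(t))$ for all nonzero solutions to (\ref{main}).
\end{thm}

\subsection{Negative result -- Counterexamples}

\begin{thm}[Estimates from below for the maximal growth]\label{thm:below}
In the setting of Definition~\ref{defn:PS}, let $W$ be non-quasi-analytic. There exist positive constants $H_2$, $H_3$, $K_2$, depending only on $\Lambda_1$, $\Lambda_2$, $W$, such that the following holds for every operator $A$, with $\Theta:=\Phi_{K_2^2A}$.
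\begin{enumerate}
\item[(1)] For every $t\geq t_0$ we have $\G_A(t)\geq H_2\Theta(t)-H_3$.
\item[(2)] If $\Theta$ is unbounded, there exist $c\in\PS(W,\gamma,S)$ and a solution $u$ to (\ref{main}) with unbounded energy. In the tail case, and in the head case with unbounded $S$, they can be chosen so that
\[
\limsup_{t\to+\infty}\frac{\log\E_u(t)}{\Theta(t)}\geq\frac{H_2}{8}.
\]
\end{enumerate}
\end{thm}

The two theorems differ by a dilation of the spectrum. This has no effect if $\sigma(A)=[0,+\infty)$, and by (\ref{dilation}) it affects only the constants if the weight has finite order. Our main result follows.

\begin{thm}[Optimal growth and characterization of GEC]\label{thm:sharp}
In the setting of Definition~\ref{defn:PS}, let us assume that
\begin{itemize}
\item either $W$ is the weight of order $m\geq1$ and $A$ is arbitrary,
\item or $W$ is any non-quasi-analytic weight and $\sigma(A)=[0,+\infty)$.
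\end{itemize}
Then we have the following.
\begin{enumerate}
\item[(1)] With constants that depend only on $\Lambda_1$, $\Lambda_2$, $W$,
\[
1+\G_A(t)\asymp1+\Phi_A(t)\qquad\forall t\geq t_0.
\]
\item[(2)] GEC holds for $A$ if and only if $\Phi_A$ is bounded, and also if and only if every solution, for every admissible coefficient, has bounded energy.
\item[(3)] If GEC fails, and we are not in the head case with bounded $S$, then some admissible coefficient admits a solution with
\[
0<\limsup_{t\to+\infty}\frac{\log\E_u(t)}{\Phi_A(t)}<+\infty.
\]
\end{enumerate}
\end{thm}

\subsection{Explicit rates and classical examples}

For weights of finite order, $\Phi_*$ has a closed form.

\begin{prop}[Explicit rate]\label{prop:explicit}
Let $W$ be the weight of order $m\geq2$, and let $G(t):=\int_{t_0}^t\gamma(\tau)^m\,d\tau$.
\begin{enumerate}
\item[(1)] In the tail case, let us set
\[
\Sh(s):=\min_{\tau\geq s}\{S(\tau)+\tau-s\},
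\qquad
\Mh(t):=\max_{s\in[t_0,t]}G(s)\min\{\Sh(s),t-s\}^{m-1}.
\]
Then
\[
\Mh(t)^{1/m}-\gamma(t_0)S(t_0)\leq\Phi_*(t)\leq2\Mh(t)^{1/m}.
\]
In particular, GEC holds for (\ref{wave}) if and only if $G\,\Sh^{m-1}$ is bounded.
\item[(2)] In the head case, let us set
\begin{gather*}
\Sh(s):=\min\Bigl\{s-t_0,\min_{\tau\in[t_0,s]}\{S(\tau)+s-\tau\}\Bigr\},\\
\Mh(t):=\max_{s\in[t_0,t]}(G(t)-G(s))\Sh(s)^{m-1}.
\end{gather*}
Then $\Phi_*(t)\leq2\Mh(t)^{1/m}$. If $\gamma$ is non-increasing, then also $\Phi_*(t)\geq\Mh(t)^{1/m}$.
\end{enumerate}
\end{prop}

In the tail case with $m=2$ we have $\Mh\leq M$, so that we recover (\ref{GGbound}). The improvement can affect both the rate and the validity of GEC.

\begin{ex}[A better rate]
Let $m=2$, $t_0=0$, $\gamma(t)=2\sqrt t\,e^{t^2}$ and $S(t)=(t+1)^{-1/2}$. This is~\cite[Example~2.7]{GG}, where (\ref{GGbound}) is shown not to be optimal. Here $G(s)=e^{2s^2}-1$ and $\Sh=S$. The bound $G(s)\leq e^{2t^2}e^{-2t(t-s)}$, and the choice $s=t-1/t$, give $\Mh(t)\asymp t^{-1}e^{2t^2}$ for large $t$. The optimal exponent for (\ref{wave}) is thus of order $t^{-1/2}e^{t^2}$, while $M(t)^{1/2}\asymp t^{-1/4}e^{t^2}$.
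\end{ex}

\begin{ex}[GEC with unbounded $M$]
Let $m=2$, $t_0=0$ and $g_0:=2$. For $k\geq1$ we define recursively $\delta_k:=(1+G(k-1)+g_{k-1}^2)^{-1}$, $g_k:=(k+1)/\delta_k$, and
\[
\gamma(s):=\max\left\{g_{k-1},\min\left\{g_k,(k-s)^{-1}\right\}\right\}\qquad\forall s\in[k-1,k).
\]
Then $\gamma$ is continuous and non-decreasing, $1+G(s)\leq\delta_k^{-1}+(k-s)^{-1}$ in $[k-1,k)$, and $G(k-1/g_k)\geq g_k-1$. Let $S$ be the continuous function that equals $1/(1+G)$ outside the intervals $(k-\delta_k,k)$, is constant in $[k-\delta_k,k-1/g_k]$, and is affine in $[k-1/g_k,k]$.

At the point $k-1/g_k$ we have $GS\geq(g_k-1)\delta_k/2\geq k/2$, so that $M$ is unbounded. However, $G(s)\Sh(s)\leq G(s)(S(k)+k-s)\leq3$ in $(k-\delta_k,k)$, and $G\Sh\leq1$ elsewhere. Hence GEC holds for every operator.
\end{ex}

In the next three statements $t_0\geq2$, $\sigma(A)=[0,+\infty)$, and $S(t)=t^\alpha$. We are in the tail case if $\alpha<0$, and in the head case otherwise. The implied constants may depend on all the data, but not on $t$.

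\begin{cor}[Powers, any order]\label{cor:powers}
Let $W$ be the weight of order $m\geq2$, let $\alpha\leq1$, and let $\gamma(t)=t^{-\beta}$ with $\beta\in\re$. Then
\[
1+\G_A(t)\asymp
\begin{cases}
t^{\beta_m-\beta}&\text{if }\beta<\beta_m,\\
(\log t)^{1/m}&\text{if }\alpha=0\text{ and }\beta=1/m,\\
1&\text{otherwise}.
\end{cases}
\]
GEC holds in the third case and fails in the first two.
\end{cor}

\begin{thm}[Growth at all large times]\label{thm:alltimes}
In the setting of Corollary~\ref{cor:powers}, let $\alpha\neq0$ and $\beta<\beta_m$. Then there exist $c\in\PS(W,\gamma,S)$ and a solution $u$ to (\ref{main}) such that $\log\E_u(t)\asymp t^{\beta_m-\beta}$ for all sufficiently large $t$.
\end{thm}

\begin{cor}[Gevrey coefficients]\label{cor:gevrey}
Let $W_k=k!^\nu$ with $\nu>1$, and let $\alpha<1$. Then GEC holds if and only if $\gamma(t)t^\alpha(\log t)^\nu$ is bounded. If $\gamma(2t)$ is bounded by a multiple of $\gamma(t)$, then
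\[
1+\G_A(t)\asymp1+\max_{s\in[t_0,t]}\gamma(s)s^\alpha(\log s)^\nu.
\]
\end{cor}

For $0\leq\alpha<1$, upper bounds with logarithmic factors of this kind go back to~\cite{H10}. The point of Corollary~\ref{cor:gevrey} is that the factor $(\log t)^\nu$ is necessary.

\begin{rmk}[Coercive operators]
Let $W$ have order $m$, and let $\inf\sigma(A)>0$, as for the Dirichlet Laplacian in a bounded domain. In the head case with unbounded $S$, GEC holds for $A$ if and only if $\gamma^m$ is integrable, however slowly $S$ grows. Indeed, $\Phi(t,\lambda)\leq\lambda^{1-m}\int_{t_0}^t\gamma^m$. Conversely, if the monotone function $\gamma^m$ is not integrable, then neither is $w_\lambda$, and (\ref{dual}) tends to $+\infty$ for every $\lambda$.
\end{rmk}

\begin{rmk}[Limits of Theorem~\ref{thm:sharp}]
Three features of the statement cannot be improved in general. Let $\sigma(A)=[0,+\infty)$ and $\gamma\equiv1$.

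\emph{Non-quasi-analyticity is needed in (1).} Let $\sum_k1/\mu_k=+\infty$, and let $S(t)=(T-t)^+$ in the tail case. Admissible coefficients are constant after $T$, and hence everywhere by the Denjoy--Carleman theorem~\cite[Theorem~1.3.8]{Ho}. On the other hand, $\Phi(T,1)=T-t_0$ is arbitrarily large. We do not study lower bounds for quasi-analytic weights with special rates.

\emph{The exception in (3) is needed.} For $m=2$ and $S\equiv1$ in the head case, $\Phi_*(t)\asymp t^{1/2}$ for large $t$. Each admissible coefficient also satisfies a tail condition with some rate that tends to $0$. By Theorem~\ref{thm:above} and Proposition~\ref{prop:explicit}, its nonzero solutions satisfy $\log\E_u(t)=o(t^{1/2})$.

\emph{The upper limit in (3) cannot become a lower limit.} For $m=2$, $t_0=3$ and $S(t)=1/\log t$, we have $\Phi_*(t)\asymp(t/\log t)^{1/2}$ for large $t$. Let us fix $c$ and $R>3$. The integrals $s_k$ of $|c-c_\infty|$ over $[R^k,R^{k+1}]$ are summable, so that $\liminf ks_k=0$. By Proposition~\ref{prop:two} below, the increment of $\log E$ over this interval is at most
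\[
C+C\min\{\lambda s_k,R^{k+1}/\lambda\}\leq C+C(R^{k+1}s_k)^{1/2}.
\]
Using Theorem~\ref{thm:above} up to time $R^k$, we find that $\liminf_{t\to+\infty}\log\E_u(t)/\Phi_*(t)\leq CR^{-1/2}$ for every solution, with $C$ independent of $R$. Hence the lower limit is never positive.
\end{rmk}

\section{Estimates from above (proof of Theorem~\ref{thm:above})}\label{sec:above}

In this section and in the next one, $C$ denotes constants that depend only on $\Lambda_1$, $\Lambda_2$, $W$. We fix $\lambda>0$ and a nonzero real solution $v$ to (\ref{ode}), and we set $\kappa:=\min\{1,(\Lambda_1/2)^{1/2}\}$.

\subsection{Energy estimates}

For every complex number $p$ with $\RE p\geq\kappa$ we consider the positive quantity
\[
F[p](t):=\frac{|v'(t)+i\lambda pv(t)|^2}{\RE p}.
\]
Note that $F[1]=E$.

\begin{lemma}\label{lemma:energy}
If $\RE p\geq\kappa$ and $\RE\widetilde p\geq\kappa$, then
\begin{equation}
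\left|\log F[p]-\log F[\widetilde p\,]\right|\leq\frac3\kappa|p-\widetilde p\,|.
\label{switch}
\end{equation}
If $p$ is a function of $t$ of class $C^1$ with $\RE p\geq\kappa$, then
\begin{equation}
\left|\frac{d}{dt}\log F[p(t)](t)\right|\leq\frac{3\lambda}{\kappa}|r[p](t)|,
\qquad\text{where}\quad r[p]:=p^2+\frac{i}{\lambda}p'-c.
\label{riccati}
\end{equation}
\end{lemma}

\begin{proof}
Let $z:=v'+i\lambda pv$, so that $|z|\geq|\IM z|\geq\kappa\lambda|v|$. Both $|v'+i\lambda\widetilde pv|/|z|$ and $\RE p/\RE\widetilde p$ are at most $1+|p-\widetilde p\,|/\kappa$. By symmetry, this gives (\ref{switch}).

Now let $r:=r[p]$. We have $z'=i\lambda pz+\lambda^2rv$ and $\IM r=2\RE p\,\IM p+\RE p'/\lambda$. Hence
\[
(\log|z|^2)'=-2\lambda\IM p+2\lambda^2\RE\frac{rv}{z},
\qquad
(\log\RE p)'=-2\lambda\IM p+\lambda\frac{\IM r}{\RE p},
\]
and (\ref{riccati}) follows by subtraction.
\end{proof}

To make $r[p]$ small we use the iteration
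\[
p_0:=1,\qquad p_{j+1}:=\left(c-\frac i\lambda p_j'\right)^{1/2},
\]
with the principal square root. We fix $K_0>0$ so large that
\begin{equation}
\sum_{k\geq1}\left(\frac{eB}{2\kappa K_0}\right)^k\leq\frac{\Lambda_1}{4}.
\label{K0}
\end{equation}

\begin{lemma}\label{lemma:iteration}
Let $c$ satisfy (\ref{hyp}) and (\ref{der}). Let $n\geq1$, and let $s$ be a time such that
\[
0<q:=\frac{K_0W_n^{1/n}\gamma(s)}{\lambda}\leq\frac12.
\]
Then $p_0,\ldots,p_n$ are well defined and of class $C^1$ near $s$, their real parts at $s$ are at least $\kappa$, and
\begin{equation}
|r[p_n](s)|\leq\frac{\Lambda_1}{4}q^n,
\qquad\qquad
|p_n(s)-p_j(s)|\leq C2^{-j}\quad\text{for }0\leq j\leq n.
\label{iteration}
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of $c$ of degree $n$ at $s$. Let $d:=(2\kappa q\lambda)^{-1}$, and for $0\leq j\leq n$ let $D_j\subseteq\mathbb C$ be the closed disc with center $s$ and radius $(n-j)d$. By (\ref{rudin}) and $k^k\leq e^kk!$, for $1\leq k\leq n$ we have
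\[
\frac{|c^{(k)}(s)|}{k!}(nd)^k\leq\left(eBW_n^{1/n}\gamma(s)d\right)^k=\left(\frac{eB}{2\kappa K_0}\right)^k.
\]
Thus $|P-c(s)|\leq\Lambda_1/4$ in $D_0$ by (\ref{K0}).

Let $P_0$ be the constant $c(s)^{1/2}$, and let $P_{j+1}:=(P-iP_j'/\lambda)^{1/2}$. We claim that, for $0\leq j\leq n$, the function $P_{j+1}$ is holomorphic near $D_j$, and
\begin{equation}
|P_{j+1}^2-P_j^2|\leq\frac{\Lambda_1}{4}q^j,\qquad\RE P_{j+1}\geq\kappa\qquad\text{in }D_j.
\label{claim}
\end{equation}
Suppose that the first inequality holds for the radicands up to the index $j$. Then the radicand of $P_{j+1}$ is at distance less than $\Lambda_1/2$ from $c(s)$, and so its real part exceeds $\Lambda_1/2$. This gives holomorphy, and also the second inequality because $(\RE\zeta^{1/2})^2\geq\RE\zeta$.

We already know the first inequality for $j=0$. If (\ref{claim}) holds up to some $j<n$, then $|P_{j+1}+P_j|\geq2\kappa$ in $D_j$, and therefore
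\begin{equation}
|P_{j+1}-P_j|\leq\frac{\Lambda_1}{8\kappa}q^j\qquad\text{in }D_j.
\label{step}
\end{equation}
By the Cauchy estimate, in $D_{j+1}$ the radicands of $P_{j+2}$ and $P_{j+1}$ differ by
\[
\frac{|P_{j+1}'-P_j'|}{\lambda}\leq\frac{\Lambda_1q^j}{8\kappa\lambda d}=\frac{\Lambda_1}{4}q^{j+1}.
\]
The claim follows by induction.

Since $p_0'=P_0'=0$, a second induction shows that, for $1\leq j\leq n$, the function $p_j$ is of class $C^{n+1-j}$ near $s$, and has at $s$ the same derivatives as $P_j$ of orders $0,\ldots,n+1-j$. In particular $r[p_n](s)=P_n(s)^2-P_{n+1}(s)^2$. Now (\ref{iteration}) follows from (\ref{claim}), (\ref{step}), and $|p_1-p_0|\leq1+\Lambda_2^{1/2}$.
\end{proof}

\begin{prop}\label{prop:two}
Let $c$ satisfy (\ref{hyp}) and (\ref{der}) in an interval $[t_1,t_2]$, with $\gamma$ continuous and monotone, and let $c_\infty\in[\Lambda_1,\Lambda_2]$. Then, with $K_1:=2K_0$,
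\begin{gather}
\left|\log\frac{E(t_2)}{E(t_1)}\right|\leq C+C\lambda\int_{t_1}^{t_2}|c(s)-c_\infty|\,ds,
\label{kow}\\
\left|\log\frac{E(t_2)}{E(t_1)}\right|\leq C+C\lambda\int_{t_1}^{t_2}h\left(\frac{K_1\gamma(s)}{\lambda}\right)ds.
\label{wkb}
\end{gather}
\end{prop}

\begin{proof}
The classical estimate (\ref{kow}) follows from Lemma~\ref{lemma:energy} with $p\equiv c_\infty^{1/2}$.

For (\ref{wkb}) we can assume that $\gamma>0$, since otherwise we use $\gamma+\delta$ and let $\delta\to0^+$. Let $x(s):=K_1\gamma(s)/\lambda$, and let $n(s)$ be the number of indices $k$ with $\mu_kx(s)<1$. The function $n(s)$ is bounded and monotone. Hence $[t_1,t_2]$ splits into finitely many closed intervals in whose interiors $n(s)$ is constant, and the corresponding values form a strictly monotone sequence.

In the interval with value $n$ we use the energy $F[p_n]$. By (\ref{h}) and continuity, $W_nx^n=h(x)\leq1$ in the whole closed interval. If $n\geq1$, Lemma~\ref{lemma:iteration} applies at each point with $q=W_n^{1/n}x/2$, and it gives $|r[p_n]|\leq Ch(x)$. The same bound holds if $n=0$, because then $h(x)=1$. By (\ref{riccati}), these intervals contribute the integral in (\ref{wkb}).

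At a junction between the values $j<n$, the change of energy costs at most $C2^{-j}$, by (\ref{switch}) and (\ref{iteration}). Each $j$ is the smaller value at no more than one junction, so that the total cost is at most $C$. In the same way, passing to $E=F[p_0]$ at $t_1$ and $t_2$ costs at most $C$.
\end{proof}

\subsection{Conclusion of the proof}

We can apply (\ref{wkb}) in the whole of $[t_0,t]$. Alternatively, for any $\tau\in[t_0,t]$, we can apply (\ref{kow}) and (\ref{stab}) in $[t_0,t]\cap J(\tau)$, and (\ref{wkb}) in the remaining interval. By (\ref{dual}) at the frequency $\lambda/K_1$, the best of these choices gives (\ref{above}). The estimate for (\ref{main}) follows by integration with respect to the spectral measure, since $E$ is constant when $\lambda=0$.\qed

\section{Counterexamples (proof of Theorems~\ref{thm:below} and~\ref{thm:alltimes})}\label{sec:below}

Throughout this section $W$ is non-quasi-analytic, and
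\[
c_\infty:=\frac{\Lambda_1+\Lambda_2}{2},\quad
\eta_0:=\min\left\{1,\frac{\Lambda_2-\Lambda_1}{2}\right\},\quad
K_2:=16c_\infty^{1/2},\quad
H_2:=\frac{\eta_0}{160c_\infty}.
\]
The main step is to amplify a prescribed solution, at a prescribed frequency, in a prescribed interval.

\begin{prop}[Activation step]\label{prop:activation}
Let $t_0\leq T\leq b$, $\lambda>0$ and $\eta\in(0,1]$, and let nonzero Cauchy data be given at time $T$. Then there exists $c\in\PS(W,\gamma,\eta S)$, with the constant $c_\infty$ above, such that $c-c_\infty$ has compact support in $(T,b)$, and the solution to (\ref{ode}) with the given data satisfies
\begin{equation}
\log\frac{E(b)}{E(T)}\geq\eta H_2\left(\Phi(b,K_2\lambda)-\int_{t_0}^T\gamma(s)\,ds\right)-C.
\label{activation}
\end{equation}
\end{prop}

\subsection{Technical preliminaries}

We first construct a packet at frequency $1$. The parameter $x$ stands for the ratio between $\gamma$ and the frequency.

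\begin{lemma}[Wave packets]\label{lemma:packet}
For every $x\in(0,1]$ there exist a positive multiple $\ell=\ell(x)$ of $2\pi$, and functions $f_{x,\ep}$, for $\ep\in[0,1]$, with compact support in $(0,\ell)$ and with the following properties.
\begin{enumerate}
\item[(1)] We have $|f_{x,\ep}|\leq5\ep$. If $k\geq1$ and $W_k<+\infty$, then $f_{x,\ep}$ is of class $C^k$ and
\[
|f_{x,\ep}^{(k)}|\leq\frac{5\ep}{h(x)}W_k(8x)^k.
\]
\item[(2)] The solution to $U''+(1-f_{x,\ep})U=0$ with $U(0)=0$ and $U'(0)=1$ satisfies $U(\ell)=0$ and $U'(\ell)^2\geq\exp(\ep\ell/2)$.
\item[(3)] The lengths satisfy $\sum_{j\geq0}\ell(2^{-j})h(2^{-j})\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let us set
\[
d_k:=\min\left\{1,\frac1{\mu_kx}\right\},\qquad N:=\sum_{k\geq1}d_k,\qquad L_k:=\prod_{j=1}^k\max\{1,\mu_jx\},
\]
with $L_0:=1$. Then $1\leq N<+\infty$. The sequence $L_k$ is non-decreasing, and $L_jL_{k-j}\leq L_k$. From (\ref{h}) we also obtain
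\begin{equation}
W_kx^k=L_k\prod_{j=1}^k\min\{1,\mu_jx\}\geq L_kh(x).
\label{Lk}
\end{equation}

Let $\ell$ be the least multiple of $2\pi$ with $\ell\geq4(N+3)$, so that $\ell\leq23N$. If $\mu_2=+\infty$, then $N=1$ and $h(x)=x$. Otherwise $N\leq x^{-1}\sum_k1/\mu_k$ and $h(x)\leq W_2x^2$. In both cases $\ell(x)h(x)\leq Cx$, which proves~(3).

We use a standard cutoff (see~\cite[Theorem~1.3.5]{Ho}). Let $\rho$ be the convolution of the uniform probability measures on $[0,1]$, $[0,1]$, $[0,d_1]$, $[0,d_2],\ldots$, omitting those with $d_k=0$. It is a probability measure supported in $[0,N+2]$. Let $\psi$ be the convolution of $\rho$ with the indicator function of $[1,\ell-N-3]$. Then $0\leq\psi\leq1$, the support of $\psi$ lies in $[1,\ell-1]$, and $\psi=1$ in $[\ell/4,3\ell/4]$.

The first factor of $\rho$ makes the indicator function continuous. Each further factor, of width $d$, provides one derivative, which is a difference quotient with step $d$ and so multiplies the supremum norm by at most $2/d$. Thus, if $W_k<+\infty$, then $\psi\in C^{k+1}$ and
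\[
|\psi^{(k)}|\leq2^kL_k,\qquad|\psi^{(k+1)}|\leq2^{k+1}L_k.
\]

Following~\cite{DGCS}, we set
\[
f_{x,\ep}(y):=2\ep\psi(y)\sin(2y)+\ep\psi'(y)\sin^2y+\ep^2\psi(y)^2\sin^4y.
\]
The Leibniz rule gives $|f_{x,\ep}^{(k)}|\leq\ep(2\cdot4^k+2\cdot4^k+8^k)L_k\leq5\ep8^kL_k$, also for $k=0$. Together with (\ref{Lk}), this proves~(1). Finally, direct differentiation shows that
\[
U(y)=\sin y\cdot\exp\left(\ep\int_0^y\psi(\zeta)\sin^2\zeta\,d\zeta\right).
\]
Since $\ell/2$ is a multiple of $\pi$, the integral of $\sin^2$ over $[\ell/4,3\ell/4]$ equals $\ell/4$, and (2) follows.
\end{proof}

Let $\omega:=c_\infty^{1/2}\lambda$. By a \emph{packet with parameters $(x,\ep)$} in an interval $Q=[s_0,s_0+\ell(x)/\omega]$ we mean the coefficient
\[
c(s):=c_\infty\left(1-f_{x,\ep}(\omega(s-s_0))\right)\qquad\forall s\in Q.
\]
It satisfies
\begin{equation}
|c-c_\infty|\leq5c_\infty\ep,\qquad|c^{(k)}|\leq\frac{5c_\infty\ep}{h(x)}W_k(8\omega x)^k.
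\label{packet}
\end{equation}
If a solution $v$ to (\ref{ode}) vanishes at the left endpoint of $Q$, then it vanishes at the right endpoint, and across $Q$ the quantity $(v')^2+\omega^2v^2$ is multiplied by at least $\exp(\ep\ell(x)/2)$. This quantity is comparable to $E$, and it is constant in intervals where $c\equiv c_\infty$.

\subsection{Proof of Proposition~\ref{prop:activation}}

Note that $K_2\lambda=16\omega$. By Lemma~\ref{lemma:dual}, there exists a $16\omega$-amplitude $a$ with $16\omega\int_{t_0}^ba=\Phi(b,K_2\lambda)$. Since $16\omega a\leq\gamma$, we obtain
\begin{equation}
16\omega\int_T^ba(s)\,ds\geq\Phi(b,K_2\lambda)-\int_{t_0}^T\gamma(s)\,ds.
\label{mass}
\end{equation}

\paragraph{\textmd{\textit{Choice of the cells}}}

For $j\geq0$ we set $x_j:=2^{-j}$, $\ell_j:=\ell(x_j)$, and
\[
I_j:=\left\{s\in[T,b]:\frac{x_j}{2}<\min\left\{1,\frac{\gamma(s)}{16\omega}\right\}\leq x_j\right\}.
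\]
These sets are disjoint intervals, possibly empty, because $\gamma$ is monotone. In the rest of $[T,b]$ we have $\gamma=a=0$. Moreover,
\begin{equation}
8\omega x_j\leq\gamma(s)\qquad\text{and}\qquad a(s)\leq h(x_j)\qquad\forall s\in I_j.
\label{level}
\end{equation}

Let $s_*$ be a zero of the solution to $v''+\omega^2v=0$ with the given data at $T$. We consider the grid $s_*+(2\pi/\omega)\mathbb Z$. Starting from the first grid point in the closure of $I_j$, if there is one, we place as many consecutive intervals of length $\ell_j/\omega$ as fit in that closure. We call them \emph{cells}. Their endpoints lie in the grid, and hence there are finitely many cells altogether.

In the head case, each cell of $I_j$ except the last is called a \emph{donor}, and its \emph{receiver} is the next cell. In the tail case, each cell of $I_j$ except the first is a donor, and its receiver is the previous cell. In both cases, for every $s\geq t_0$,
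\begin{equation}
\text{if the interior of a receiver meets $J(s)$, then its donor lies in $J(s)$.}
\label{shift}
\end{equation}
The part of $I_j$ not covered by donors has measure at most $3\ell_j/\omega$. By (\ref{level}) and Lemma~\ref{lemma:packet}(3),
\begin{equation}
\omega\sum_{Q\text{ donor}}\int_Qa\ \geq\ \omega\int_T^ba-3\sum_{j\geq0}\ell_jh(x_j)\ \geq\ \omega\int_T^ba-C.
\label{loss}
\end{equation}

\paragraph{\textmd{\textit{Choice of $c(t)$ and admissibility}}}

For each donor $Q$ of $I_j$, we put in its receiver $Q'$ the packet with parameters $(x_j,\ep_Q)$, where
\[
\ep_Q:=\frac{\eta\eta_0}{5c_\infty}\cdot\frac1{|Q|}\int_Qa(s)\,ds\ \leq\ \frac{\eta_0}{5c_\infty}h(x_j)\ \leq\ 1.
\]
Outside the receivers we set $c:=c_\infty$. By (\ref{packet}) and (\ref{level}), in the interior of $Q'$ we have
\[
|c-c_\infty|\leq\eta_0,\qquad|c^{(k)}|\leq W_k(8\omega x_j)^k\leq W_k\gamma^k.
\]
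Since $c\equiv c_\infty$ near the endpoints of the cells, this proves (\ref{hyp}) and (\ref{der}). Since $|Q'|=|Q|$, we also have $\int_{Q'}|c-c_\infty|\leq\eta\int_Qa$. Therefore (\ref{shift}) yields
\[
\int_{J(s)}|c-c_\infty|\leq\eta\int_{J(s)}a\leq\eta S(s)\qquad\forall s\geq t_0.
\]

\paragraph{\textmd{\textit{Growth of the solution}}}

By the choice of the grid, the solution vanishes at the left endpoint of the first receiver. The gaps between receivers are multiples of $2\pi/\omega$, so by induction it vanishes at the endpoints of all receivers. The receiver of a donor $Q$ of $I_j$ thus increases $\log((v')^2+\omega^2v^2)$ by at least
\[
\frac{\ep_Q\ell_j}{2}=\frac{\eta\eta_0}{10c_\infty}\,\omega\int_Qa=\eta H_2\cdot16\omega\int_Qa.
\]
Summing over all donors, and using (\ref{loss}) and (\ref{mass}), we obtain (\ref{activation}).\qed

\subsection{From Proposition~\ref{prop:activation} to Theorem~\ref{thm:below}}

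Given an admissible coefficient, let $E_\lambda(t)$ be the energy of the solution to (\ref{ode}) with $v(t_0)=0$ and $v'(t_0)=1$. It is continuous in $\lambda\geq0$, and Theorem~\ref{thm:above} gives
\begin{equation}
|\log E_\lambda(t)|\leq C\Gamma(t),\qquad\text{where}\quad\Gamma(t):=1+\int_{t_0}^t\gamma(s)\,ds.
\label{rough}
\end{equation}
Let $\mathcal T(t):\mathcal H\to\mathcal H\times\mathcal H$ map $u_1$ to $(A^{1/2}u(t),u'(t))$, where $u$ solves (\ref{main}) with $u(t_0)=0$ and $u'(t_0)=u_1$. By the spectral theorem, $\mathcal T(t)$ is bounded and
\begin{equation}
\|\mathcal T(t)\|^2=\sup\{E_\lambda(t):\lambda\geq0,\ \lambda^2\in\sigma(A)\}.
\label{norm}
\end{equation}
Statement~(1) follows from (\ref{norm}) and Proposition~\ref{prop:activation} with $T=t_0$, $b=t$ and $\eta=1$. From now on we assume that $\Theta$ is unbounded, and we prove statement~(2).

\paragraph{\textmd{\textit{Iterative construction}}}

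We set $\eta_k:=2^{-k}$ in the head case with bounded $S$, and $\eta_k:=1/2$ otherwise. Let $T_1:=t_0$, and suppose that $c$ has been defined up to time $T_k$. Since $\Theta$ is finite, non-decreasing and unbounded, there exist $b_k>T_k$ and $\lambda_k>0$ such that
\begin{equation}
\eta_k\Theta(b_k)\geq k\Gamma(T_k),\qquad\lambda_k^2\in\sigma(A),\qquad\Phi(b_k,K_2\lambda_k)\geq\frac12\Theta(b_k).
\label{bk}
\end{equation}
We define $c$ in $[T_k,b_k]$ through Proposition~\ref{prop:activation}, with frequency $\lambda_k$ and parameter $\eta_k$. The data at $T_k$ are those reached by the solution that starts from $(0,1)$ at $t_0$. Then we choose $T_{k+1}\geq b_k+1$, requiring in addition that
\begin{itemize}
\item $S(T_{k+1})\leq S(b_k)/2$ in the tail case,
\item $S(T_{k+1})\geq2S(b_k)$ in the head case with unbounded $S$.
\end{itemize}
We set $c:=c_\infty$ in $[b_k,T_{k+1}]$, and we continue.

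\paragraph{\textmd{\textit{Admissibility of the propagation speed}}}

Conditions (\ref{hyp}) and (\ref{der}) hold by construction. As for (\ref{stab}), the block $[T_k,b_k]$ contributes at most $\eta_kS(s)$ to the integral over $J(s)$. This is enough when $\eta_k=2^{-k}$.

In the tail case, let $k$ be the first index with $b_k>s$. The earlier blocks do not contribute. For $j\geq1$, the block $k+j$ contributes at most
\[
\tfrac12S(T_{k+j})\leq2^{-j-1}S(b_k)\leq2^{-j-1}S(s).
\]
In the head case with unbounded $S$, let $k$ be the last index with $T_k\leq s$. The later blocks do not contribute. For $1\leq j<k$, the block $k-j$ contributes at most
\[
\tfrac12S(b_{k-j})\leq2^{-j-1}S(T_k)\leq2^{-j-1}S(s).
\]
In both cases the total is at most $S(s)$.

\paragraph{\textmd{\textit{Existence of the solution}}}

From (\ref{rough}) at time $T_k$, (\ref{activation}) and (\ref{bk}), we obtain
\[
\log E_{\lambda_k}(b_k)\geq\left(\frac{H_2}{2}-\frac Ck\right)\eta_k\Theta(b_k),
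\]
and $\eta_k\Theta(b_k)\geq k$. By (\ref{norm}), the operators $\exp(-H_2\eta_k\Theta(b_k)/8)\,\mathcal T(b_k)$ have unbounded norms. The uniform boundedness principle provides $u_1\in\mathcal H$ such that the corresponding solution satisfies
\[
\limsup_{k\to+\infty}\E_u(b_k)\exp\left(-\frac{H_2}{4}\eta_k\Theta(b_k)\right)=+\infty.
\]
Its energy is unbounded, and when $\eta_k=1/2$ it has the required rate.\qed

\subsection{Proof of Theorem~\ref{thm:alltimes}}

By Corollary~\ref{cor:powers}, only the lower bound is needed. Let $p:=\beta_m-\beta>0$ and $\theta:=p-\alpha=(1-\alpha)/m-\beta$. We choose first a large $R\geq t_0$ with $R^p\geq2$, and then a small $\eta\in(0,1]$. The constants $C$ depend on neither. For $k\geq1$ we set
\[
B_k:=[R^k,R^{k+1}],\qquad\lambda_k:=R^{k\theta},\qquad\ep_k:=\eta R^{k(\alpha-1)}.
\]

\paragraph{\textmd{\textit{Construction of the propagation speed}}}

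Let $v_k$ solve (\ref{ode}) with frequency $\lambda_k$ and data $(0,1)$ at $t_0$. We set $c:=c_\infty$ in $[t_0,R]$, and we proceed by induction. In $B_k$ we keep $c=c_\infty$ until the first zero of $v_k$, if there is one. From there we insert as many consecutive packets as fit in $B_k$, with frequency $\lambda_k$ and parameters $(1,\ep_k)$. In the rest of $B_k$ we set $c:=c_\infty$.

By (\ref{packet}), in $B_k$ we have
\begin{equation}
|c-c_\infty|\leq C\ep_k,\qquad|c^{(n)}|\leq C\ep_k\lambda_k^n\leq C\eta R^{-kn\beta}\quad\text{for }1\leq n\leq m.
\label{block}
\end{equation}
Since $\int_{J(s)}\tau^{\alpha-1}d\tau\leq s^\alpha/|\alpha|$, the coefficient is admissible when $\eta$ is small enough, depending on $R$.

\paragraph{\textmd{\textit{Effect of each block on each frequency}}}

Let $g_j(t):=\ep_j\lambda_j|B_j\cap[t_0,t]|$, and let $\Delta_{k,j}(t)$ be the increment of $\log E_{\lambda_k}$ across $B_j\cap[t_0,t]$. We claim that
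\begin{align}
\Delta_{k,j}(t)&\geq\tfrac12c_\infty^{1/2}g_j(t)-C&&\text{if }\lambda_k=\lambda_j,\label{resonant}\\
|\Delta_{k,j}(t)|&\leq CR^{-|\theta|}g_j(t)+C&&\text{if }\lambda_k\neq\lambda_j.\label{nonresonant}
\end{align}
Indeed, $B_j\cap[t_0,t]$ contains at least $c_\infty^{1/2}\lambda_j|B_j\cap[t_0,t]|/\ell(1)-2$ complete packets. If $\lambda_k=\lambda_j$, each of them gains at least $\ep_j\ell(1)/2$, and an incomplete one costs at most $C$ by (\ref{kow}). This proves (\ref{resonant}).

If $\lambda_k<\lambda_j$, then (\ref{kow}) gives $|\Delta_{k,j}(t)|\leq C+C(\lambda_k/\lambda_j)g_j(t)$. If $\lambda_k>\lambda_j$, we use (\ref{wkb}) with the weight of order $2$ and with the constant $C\ep_j^{1/2}\lambda_j$ in place of $\gamma$, as allowed by (\ref{block}). We find that $|\Delta_{k,j}(t)|\leq C+C(\lambda_j/\lambda_k)g_j(t)$. This proves (\ref{nonresonant}).

Now let $t\in B_{k+1}$. For $j\leq k$ we have $g_j(t)=\eta(R-1)R^{jp}$, so that $\sum_{j\leq k}g_j(t)\leq2g_k(t)$. If $\theta=0$, the case (\ref{nonresonant}) never occurs. Otherwise, we take $R$ so large that these terms are absorbed by the resonant ones. In both cases
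\[
\log E_{\lambda_k}(t)+\log E_{\lambda_{k+1}}(t)\geq\tfrac14c_\infty^{1/2}\left(g_k(t)+g_{k+1}(t)\right)-Ck.
\]
Hence there exists $\delta>0$ such that, for all large $k$,
\[
\max\{E_{\lambda_k}(t),E_{\lambda_{k+1}}(t)\}\geq\exp(\delta t^p)\qquad\forall t\in B_{k+1}.
\]

\paragraph{\textmd{\textit{Construction of the solution}}}

By continuous dependence on $\lambda$, there exist pairwise disjoint nonempty open intervals $O_k\subseteq(0,+\infty)$ such that $E_\lambda(t)\geq E_{\lambda_k}(t)/2$ for $\lambda\in O_k$ and $t\leq R^{k+2}$. When $\theta=0$, we take them accumulating at $1$ from the right. Since $\sigma(A)=[0,+\infty)$, the spectral subspace of $A^{1/2}$ relative to $O_k$ contains a unit vector $e_k$. By orthogonality, the solution with $u(t_0)=0$ and $u'(t_0)=\sum_ke_k/k$ satisfies, for all large $k$,
\[
\E_u(t)\geq\frac{\exp(\delta t^p)}{2(k+1)^2}\qquad\forall t\in B_{k+1}.
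\]
Since $k=O(\log t)$, the proof is complete.\qed

\section{Computation of the rates}\label{sec:rates}

\subsection{Proof of Proposition~\ref{prop:explicit}}

We start with the tail case. We fix $t$, and we set $Z(s):=\min\{\Sh(s),t-s\}$. This function is continuous and non-increasing in $[t_0,t]$, and $Z(t)=0$. Let
\[
\Psi(\lambda):=\min_{s\in[t_0,t]}\left\{\lambda^{1-m}G(s)+\lambda Z(s)\right\}.
\]
Since $\lambda w_\lambda=\min\{\lambda^{1-m}\gamma^m,\lambda\}$, for every $\tau\in[t_0,t]$ we have
\[
\lambda\int_{t_0}^\tau w_\lambda\leq\min_{s\in[t_0,\tau]}\left\{\lambda^{1-m}G(s)+\lambda(\tau-s)\right\}.
\]
Equality holds if $\gamma$ is non-decreasing, and also if $\gamma$ is non-increasing and $\lambda\geq\gamma(t_0)$. We insert this into (\ref{dual}), and we note that the values $\tau>t$ in the definition of $\Sh$ do not affect $Z$. We obtain $\Phi(t,\lambda)\leq\Psi(\lambda)$, with equality in the same two cases. In the remaining case, $\Psi(\lambda)\leq\lambda Z(t_0)\leq\gamma(t_0)S(t_0)$. It is therefore enough to show that
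\[
\Mh(t)^{1/m}\leq\sup_{\lambda>0}\Psi(\lambda)\leq2\Mh(t)^{1/m}.
\]

Given $\lambda$, by continuity there exists $s\in[t_0,t]$ with $G(s)=\lambda^mZ(s)$. At this point both terms in $\Psi$ are equal to $(G(s)Z(s)^{m-1})^{1/m}$, which gives the upper bound. For the lower bound we can assume that $\Mh(t)>0$. Let $s_0$ be a maximizer in its definition, and let $\lambda^m:=G(s_0)/Z(s_0)$. The first term in $\Psi(\lambda)$ is at least $\Mh(t)^{1/m}$ when $s\geq s_0$, and so is the second when $s\leq s_0$.

The criterion for GEC follows from Theorem~\ref{thm:sharp}, because $\sup_t\Mh(t)=\sup_sG(s)\Sh(s)^{m-1}$. Statement~(2) follows from the same argument after the reflection $s\mapsto t_0+t-s$, which reverses the monotonicity of $\gamma$.\qed

\subsection{Proof of Corollaries~\ref{cor:powers} and~\ref{cor:gevrey}}

By Theorem~\ref{thm:sharp}, it is enough to estimate $\Phi_*$. For $t\geq2t_0$, let $a_t$ be equal to $t^{\alpha-1}$ in $[t/2,t]$ and to $0$ elsewhere. Its integral is $t^\alpha/2$, and $\int_{J(s)}a_t\leq s^\alpha$ for every $s\geq t_0$.

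\paragraph{\textmd{\textit{Powers}}}

Let $p:=\beta_m-\beta$, so that $mp=(m-1)\alpha+1-m\beta$. We have $\Sh(s)\leq s^\alpha$, and $s^\alpha\leq\tau^\alpha$ for all $\tau$ in the range of the integral that appears in $\Mh$. Hence
\[
\Mh(t)\leq\int_{t_0}^t\tau^{mp-1}\,d\tau.
\]
This gives all the upper bounds, except when $p=0$ and $\alpha\neq0$. In that case $\gamma(\tau)^m=\tau^{-1-(m-1)\alpha}$, and direct integration gives $\Mh(t)\leq1/((m-1)|\alpha|)$.

If $p>0$ and $\lambda:=t^{p-\alpha}$, then $w_\lambda\asymp t^{\alpha-1}$ in $[t/2,t]$. A fixed multiple of $a_t$ is therefore a $\lambda$-amplitude, and $\Phi_*(t)$ is at least a multiple of $t^p$. If $\alpha=0$ and $\beta=1/m$, the lower bound follows from Proposition~\ref{prop:explicit}(2) with $s=t_0+1$.\qed

\paragraph{\textmd{\textit{Gevrey coefficients}}}

Let $\gamma_t:=\min\{\gamma(t/2),\gamma(t)\}$. If $\gamma_t>0$, we set $\lambda:=\gamma_t\,((1-\alpha)\nu^{-1}\log t)^\nu$. By (\ref{hgevrey}), $w_\lambda\geq t^{\alpha-1}$ in $[t/2,t]$, so that $a_t$ is a $\lambda$-amplitude. Thus in any case
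\begin{equation}
\Phi_*(t)\geq\frac12\left(\frac{1-\alpha}{\nu}\right)^\nu\gamma_t\,t^\alpha(\log t)^\nu\qquad\forall t\geq2t_0.
\label{gevreylow}
\end{equation}

For the upper bound we fix $t$, $\lambda$ and a $\lambda$-amplitude $a$, and we set
\[
Y:=1+\max_{s\in[t_0,t]}\gamma(s)s^\alpha(\log s)^\nu,\quad q:=2+|\alpha|,\quad D:=\left(\frac{2q}{\nu}\right)^\nu,\quad r(s):=\frac{\lambda s^\alpha}{DY}.
\]
The subset of $[t_0,t]$ where $r<1$, if nonempty, is contained in $J(\tau)$ for some $\tau$ with $r(\tau)\leq1$. The integral of $\lambda a$ over this set is therefore at most $DY$. Where $r=r(s)\geq1$, we use $\gamma(s)/\lambda\leq(Dr)^{-1}(\log s)^{-\nu}$, together with (\ref{hgevrey}) and $s\geq2$. We obtain
\[
\lambda a(s)\leq2^\nu DY\,r\,s^{-\alpha-qr^{1/\nu}}\leq2^\nu DY\cdot r\,2^{-q(r^{1/\nu}-1)}\cdot s^{-2}.
\]
The middle factor is bounded for $r\geq1$. Hence $\Phi_*(t)$ is at most a multiple of $Y$.

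Together with (\ref{gevreylow}) and the monotonicity of $\gamma$, this proves the criterion for GEC. If $\gamma(2t)$ is bounded by a multiple of $\gamma(t)$, then $\gamma_t$ is at least a fixed positive multiple of $\gamma(t)$, and the rate follows because $\Phi_*$ is non-decreasing.\qed

\begin{thebibliography}{99}

\bibitem{AKKM}
\textsc{A.~Arnold}, \textsc{C.~Klein}, \textsc{J.~K\"orner}, \textsc{J.~M.~Melenk}.
Optimally truncated WKB approximation for the 1D stationary Schr\"odinger equation in the highly oscillatory regime.
\emph{J. Comput. Appl. Math.} \textbf{457} (2025), 116240.

\bibitem{C}
\textsc{F.~Colombini}.
Energy estimates at infinity for hyperbolic equations with oscillating coefficients.
\emph{J. Differential Equations} \textbf{231} (2006), 598--610.

\bibitem{DGCS}
\textsc{F.~Colombini}, \textsc{E.~De~Giorgi}, \textsc{S.~Spagnolo}.
Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps.
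\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{6} (1979), 511--559.

\bibitem{EFH}
\textsc{M.~R.~Ebert}, \textsc{L.~Fitriana}, \textsc{F.~Hirosawa}.
On the energy estimates of the wave equation with time dependent propagation speed asymptotically monotone functions.
\emph{J. Math. Anal. Appl.} \textbf{432} (2015), 654--677.

\bibitem{GG}
\textsc{M.~Ghisi}, \textsc{M.~Gobbino}.
Generalized energy conservation for linear wave equations with time-dependent propagation speed.
arXiv:2410.11483 (2024).

\bibitem{GG26}
\textsc{M.~Ghisi}, \textsc{M.~Gobbino}.
Fifty years of wave equations with time-dependent propagation speeds: a variational perspective and new frontiers.
arXiv:2608.24286 (2026).

\bibitem{H07}
\textsc{F.~Hirosawa}.
On the asymptotic behavior of the energy for the wave equations with time depending coefficients.
\emph{Math. Ann.} \textbf{339} (2007), 819--838.

\bibitem{H10}
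\textsc{F.~Hirosawa}.
Energy estimates for wave equations with time dependent propagation speeds in the Gevrey class.
\emph{J. Differential Equations} \textbf{248} (2010), 2972--2993.

\bibitem{H21}
\textsc{F.~Hirosawa}.
On the energy estimates of semi-discrete wave equations with time dependent propagation speed.
\emph{J. Math. Anal. Appl.} \textbf{496} (2021), 124798.

\bibitem{HW}
\textsc{F.~Hirosawa}, \textsc{J.~Wirth}.
Generalised energy conservation law for wave equations with variable propagation speed.
\emph{J. Math. Anal. Appl.} \textbf{358} (2009), 56--74.

\bibitem{Ho}
\textsc{L.~H\"ormander}.
\emph{The Analysis of Linear Partial Differential Operators I}. Second edition, Springer, 1990.

\bibitem{M}
\textsc{R.~Manfrin}.
Quadratic forms for the Liouville equation $w_{tt}+\lambda^2a(t)w=0$ with applications to Kirchhoff equation.
\emph{Port. Math.} \textbf{65} (2008), 447--484.

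\bibitem{N}
\textsc{A.~I.~Neishtadt}.
The separation of motions in systems with rapidly rotating phase.
\emph{J. Appl. Math. Mech.} \textbf{48} (1984), 133--139.

\bibitem{RS}
\textsc{M.~Reissig}, \textsc{J.~Smith}.
$L^p$-$L^q$ estimate for wave equation with bounded time dependent coefficient.
\emph{Hokkaido Math. J.} \textbf{34} (2005), 541--586.

\bibitem{R}
\textsc{W.~Rudin}.
Division in algebras of infinitely differentiable functions.
\emph{J. Math. Mech.} \textbf{11} (1962), 797--809.

\bibitem{T}
\textsc{S.~Tarama}.
Energy estimate for wave equations with coefficients in some Besov type class.
\emph{Electron. J. Differential Equations} (2007), No.~85, 12 pp.

\end{thebibliography}

\end{document}
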